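# Spatial tomography of dense lattice gases at the optimal photon cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a stack of fluorescence images determines the occupation of every site of a three-dimensional optical lattice, at any filling and any numerical aperture. For $V$ sites in $L$ planes at filling $\nu$, of order $\nu L^2\ln(V/\epsilon)$ detected photons per atom give the entire configuration with error probability $\epsilon$. We prove that no measurement which detects the photons one by one improves this scaling. This includes engineered point spread functions, interferometric collection over the full solid angle, and adaptive optics. If the photons can be measured jointly, the optimal cost falls to order $\nu L\ln(V/\epsilon)$. The results hold for pinned, uniformly illuminated atoms that radiate independently.

## I. Introduction

Many properties of correlated quantum matter are encoded in correlations between individual particles. Quantum gas microscopes give direct access to them by recording the occupation of each site of an optical lattice in a single shot [1,2]. Most of these experiments use one lattice plane, because the depth of focus exceeds the spacing at which atoms tunnel.

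Several methods go beyond one plane. Bilayers can be read out sequentially or separated before imaging [3,4]. Arrays with spacings of several micrometers can be imaged plane by plane [5,6], and Shotter proposed to reach that regime by expanding the lattice and probing it with a light sheet [7].

At a spacing of 532 nm, Elíasson *et al.* [8] located atoms in three dimensions by moving the objective between exposures. They demonstrated this for sparse loading, simulated it for a few holes in a Mott insulator, and left intermediate fillings open. Legrand *et al.* [9] later obtained the depth from a single image with a helical point spread function (PSF), again for sparse samples.

On the theoretical side, quantum limits are known for localizing one emitter [10], and linear optics is optimal for estimating any one position parameter of a set of emitters [11]. These results do not give the cost of determining all occupations of a thick sample at once.

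In this article we determine that cost up to a constant factor. Let $N$ be the number of detected photons per atom. For $V$ sites in $L$ planes at filling $\nu$, the smallest $N$ that gives the whole configuration with error probability $\epsilon$ scales as

$$
N\asymp\begin{cases}\nu L^2\ln(V/\epsilon)&\text{for photon-by-photon detection,}\\[2pt] \nu L\ln(V/\epsilon)&\text{for arbitrary quantum measurements.}\end{cases}\tag{1}
$$

Both lines hold for every fixed $0<\nu<1$ and all sufficiently large $L$. They also hold for fillings that decrease with $L$, in the range specified below. The first line is attained by the focal stack of Ref. [8] with a sequential decoder. That apparatus therefore suffices in principle at every filling, and no linear optics improves its scaling.

## II. Imaging procedure

We measure lengths in lattice spacings. The atoms lie in a known box $\Lambda=\{1,\dots,M\}^2\times\{1,\dots,L\}$, with $M\ge L\ge2$ and $V=M^2L$. Their occupations are $n_s\in\{0,1\}$, and $n_s=0$ outside $\Lambda$. *Random filling* $\nu$ means that the $n_s$ in $\Lambda$ are independent with mean $\nu$. A reconstruction fails if any site is wrong, and we allow a failure probability $\epsilon\le1/2$.

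The atoms are pinned and radiate independently at wave number $k=2\pi/\lambda$. A photon collected from site $s$ has the normalized amplitude

$$
\psi_s(\omega)=e^{-ik\omega\cdot s}\psi_0(\omega)\tag{2}
$$

on the sphere of directions $\omega$, with area element $d\sigma$. As usual for weak incoherent light, the field is a Poisson state [12],

$$
\rho_n=e^{-N\operatorname{tr}T_n}\bigoplus_{j\ge0}\frac{(NT_n)^{\otimes j}}{j!},\qquad T_n=\sum_sn_s|\psi_s\rangle\langle\psi_s|.\tag{3}
$$

For a camera this gives the model simulated in Ref. [8], a sum of single-atom images with shot noise.

The lower bounds allow any $\psi_0$, including a polarization index. For the reconstruction methods we use scalar diffraction with $\mathrm{NA}=\sin\theta\in(0,1)$. We take $\psi_0$ smooth and positive on the cap $\omega_z\ge\cos\theta$ and zero elsewhere. The PSF is

$$
h(r)=\Big|\int P(\omega)e^{ik\omega\cdot r}d\sigma\Big|^2,\qquad P=\frac{k}{2\pi}\sqrt{\omega_z}\,\psi_0 .
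$$

It is even and has unit integral over each horizontal plane.

We need its transfer function $\hat h(K)=\int h(r)e^{-iK\cdot r}d^3r$, which is classical [13]. Write the two directions in the squared modulus as $v\pm\xi/2$. The vector $v$ runs over a circle perpendicular to $\xi$, with angle $\varphi$ measured from its highest point, and $d\sigma\,d\sigma'=|\xi|^{-1}d^3\xi\,d\varphi$. Both directions lie in the cap when $v_z\ge\cos\theta+|\xi_z|/2$. Hence

$$
\hat h(k\xi)=\frac{\lambda^3}{|\xi|}\int_{-\varphi_0}^{\varphi_0}P(v+\tfrac\xi2)P(v-\tfrac\xi2)\,d\varphi,\qquad
\cos\varphi_0=\frac{|\xi|(\cos\theta+|\xi_z|/2)}{|\xi_\perp|\sqrt{1-|\xi|^2/4}}.\tag{4}
$$

Thus $\hat h$ is smooth and positive on the open set $\mathcal O$ where $\xi_z\ne0$ and the last fraction is less than one. This set is nonempty, as one sees by taking $|\xi_\perp|=\sin\theta$ and $\xi_z$ small. The support of $\hat h$ lies in the cylinder

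$$
|K_\perp|\le2k\sin\theta,\qquad |K_z|\le k(1-\cos\theta).\tag{5}
$$

The camera has square pixels of side $\delta\le\lambda/(4\sin\theta)$, and the focus moves in steps $\Delta\le\lambda/[2(1-\cos\theta)]$. For the rubidium setup of Ref. [8], with $\mathrm{NA}=0.69$ and $\lambda=780$ nm, these limits are 0.28 µm and 1.4 µm.

Label a pixel and its focal position by $x\in X=\delta\mathbb Z^2\times\Delta\mathbb Z$, and let $H$ be $h$ integrated over a pixel. The pixel form factor is positive on the cylinder (5), so $\hat H$ is also smooth and positive on $\mathcal O$. If each atom supplies $\tau$ photons per image on average, the counts $Y_x$ are independent Poisson variables with means $\tau\mu_x$, where

$$
\mu_x=\sum_sn_sH(x-s)\le\sum_{s\in\Lambda}H(x-s)\le m_0\delta^2L.\tag{6}
$$

Here $m_0$ is the number of vectors of $2\pi\mathbb Z^2$ shorter than $2k\sin\theta$. The last inequality is Poisson summation in each plane, since the two-dimensional transform of $h$ has modulus at most one.

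Below, $c$ and $C$ denote positive constants that may change from line to line. They depend on $k,\psi_0,\delta,\Delta$ and on an exponent $\alpha$ introduced in Sec. IV. They never depend on $L,M,\nu$ or $\epsilon$.

## III. Tomographic detection

For the setup of Ref. [8], Eq. (5) gives $|K_z|\le0.38\pi$. Most axial frequencies of the occupation pattern are therefore absent from the images, and no convolution filter can undo the blur. The reconstruction has to use the discreteness of the occupations.

**Result 1.** *A stack of $L/\Delta+O(L^{1/4})$ images determines all occupations with probability at least $1-\epsilon$ in each of the following cases:*

*(a) for every configuration, if $N\ge CL^2\ln(V/\epsilon)$;*

*(b) for random filling with $\nu L\ge\ln(V/\epsilon)$, if $N\ge C\nu L^2\ln(V/\epsilon)$.*

*This remains true if each atom has an unknown relative brightness $b_s\in[1-\kappa,1+\kappa]$, where $\kappa>0$ is independent of the sample size.*

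We order the sites lexicographically, written $s\prec i$, and decide them in that order. Light from earlier sites can be subtracted, so the filter only has to suppress later sites. This is decision feedback [14]. The recovery of discrete data from too small a bandwidth is familiar from faster-than-Nyquist signaling [15]. Our filter adapts the half-space spectral factorization of Helson and Lowdenslager [16].

**Lemma 1.** *There are a real Schwartz function $w$ and a finitely supported real sequence $f$, with $f_0=1$ and $f_s=0$ for $s\succ0$, such that*

$$
g_s=\sum_{x\in X}w(x-i)H(x-i-s)
$$

*is independent of $i$ and satisfies $\sum_{s\in\mathbb Z^3}|g_s-f_s|\le1/12$.*

*Proof.* Choose a real, even, smooth function $\chi$ with compact support in $\mathcal O$, whose $2\pi\mathbb Z^3$-periodization $\bar\chi$ equals one on a nonempty symmetric open set $B$. Two small bumps at generic points $\pm K_0\in\mathcal O$ suffice.

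Next take a continuous, even, periodic function of zero mean that equals $-2$ outside $B$. A sufficiently high Fejér mean of it is a real, even trigonometric polynomial $\phi=\sum_{s\ne0}\phi_se^{-iK\cdot s}$ with $\phi\le-1$ outside $B$. For $t>0$ put

$$
F(K)=\exp\Big(2t\sum_{s\prec0}\phi_se^{-iK\cdot s}\Big)=\sum_sF_se^{-iK\cdot s}.
$$

The set $\{s\prec0\}$ is closed under addition. The coefficients $F_s$ are therefore real and summable, with $F_0=1$ and $F_s=0$ for $s\succ0$. Moreover $|F|=e^{t\phi}$.

The function $(1-\bar\chi)F$ vanishes on $B$. It and its derivatives up to second order are thus bounded by $C(1+t)^2e^{-t}$. Since $\sum_s(1+|s|^2)^{-2}<\infty$, the Cauchy–Schwarz inequality and Parseval's identity give a bound of the same form for the absolute sum of its Fourier coefficients. Fix $t$ so that this sum is at most $1/24$. Let $f$ be a finite truncation of $(F_s)$ with $\ell^1$ error at most $1/24$.

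Define $w$ by $\hat w=\delta^2\Delta\,\chi F/\hat H$, which is smooth and compactly supported. The Schwartz function $x\mapsto w(x)H(x-s)$ has its spectrum strictly inside the cylinder (5) enlarged by a factor of two. By the choice of $\delta$ and $\Delta$, that region contains no nonzero vector of the lattice dual to $X$. Poisson summation over any translate of $X$ therefore gives

$$
g_s=\int\chi F\,e^{iK\cdot s}\frac{d^3K}{(2\pi)^3}.
$$

These are the Fourier coefficients of $\bar\chi F$, which proves the claim. ∎

*Proof of Result 1.* Set $W=\sup_i\sum_x|w(x-i)|$ and $\kappa=1/(12\sum_s|g_s|)<1$. Include the factors $b_s$ in $\mu_x$, which at most doubles the bound (6). The decoder is

$$
Z_i=\frac1\tau\sum_{|x-i|\le R}w(x-i)Y_x,\qquad
\tilde n_i=1\ \text{ exactly when }\ Z_i-\sum_{s\prec i}f_{s-i}\tilde n_s>\frac12,\tag{7}
$$

with $\tilde n_s=0$ outside $\Lambda$.

The omitted weights have absolute sum at most $CR^{-4}$. By Eq. (6), a radius $R=CL^{1/4}$ makes the truncation bias at most $1/12$. Only pixels within distance $R$ of $\Lambda$ are used. This gives the stated number of images, at most $CV$ pixel values, and $N\le CL\tau$.

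The brightness variations and the difference $g-f$ each contribute at most another $1/12$ to the bias. Hence

$$
\Big|\mathbb EZ_i-n_i-\sum_{s\prec i}f_{s-i}n_s\Big|\le\frac14.\tag{8}
$$

Let $\beta$ be the largest $\mu_x$ among the pixels used. Then $Z_i$ is a compound Poisson variable with variance at most $W^2\beta/\tau$ and jumps of size at most $W/\tau$. Bernstein's inequality yields

$$
\Pr\big(|Z_i-\mathbb EZ_i|\ge\tfrac14\big)\le2\exp\Big[-\frac{\tau}{32(W^2\beta+W/12)}\Big].\tag{9}
$$

If none of these $V$ events occurs, Eq. (8) and induction along the ordering give $\tilde n=n$. Since $\beta\le CL$, the exposure $\tau=CL\ln(V/\epsilon)$ suffices. This proves (a).

For random filling, $\sum_sn_sH(x-s)$ is a sum of independent variables in $[0,1]$ with total mean at most $C\nu L$. By the Chernoff bound it exceeds $u$ with probability at most $e^{C\nu L-u}$. A union bound over the pixels gives $\beta\le C[\nu L+\ln(V/\epsilon)]$, except with probability $\epsilon/2$. Inserting this in Eq. (9) proves (b). ∎

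Part (a) makes no assumption about correlations between atoms. It covers the sparse and nearly full samples of Ref. [8] and every filling in between. The decoder takes $O(VL^{3/4})$ arithmetic operations.

## IV. Limits and extensions of the method

One factor of $L$ in Result 1 comes from the background light of the other planes. The second comes from sharing the exposure among the focal positions. An extended depth of field might be expected to remove the second factor. We show that it cannot, and then that a joint measurement can.

A *photon-by-photon measurement* applies a positive operator-valued measure to each arriving photon. The measure may depend on time and on all earlier outcomes. This class contains all passive linear optics followed by photon counting, including feedback.

**Result 2.** *Fix $0<\alpha<1/2$. There is an $L_0$ such that the following holds for $M\ge L\ge L_0$ and random filling $L^{\alpha-1}\le\nu\le1-\alpha$. Every photon-by-photon measurement that determines all occupations with probability at least $1-\epsilon$ requires*

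$$
N\ge c\,\nu L^2\ln(V/\epsilon).
$$

**Result 3.** *Under the same assumptions, every quantum measurement on the light requires $N\ge c\,\nu L\ln(V/\epsilon)$. Conversely, a joint measurement succeeds for every configuration if $N\ge CL\ln(V/\epsilon)$. For random filling with $\nu L\ge\ln(V/\epsilon)$, it succeeds if $N\ge C\nu L\ln(V/\epsilon)$.*

### A. One atom in a dense sample

Both lower bounds rest on the fact that the wave emitted from an interior site is nearly a superposition of waves from occupied sites, with small coefficients. To control all interior sites at once we use the Stein–Tomas inequality [17],

$$
\Big\|\int a(\omega)e^{i\omega\cdot r}d\sigma\Big\|_{L^4(\mathbb R^3)}\le C\|a\|_{L^2(S^2)}.\tag{10}
$$

In optical terms, the volume integral of the squared intensity of a normalized mode is bounded, however the mode is shaped. We write $\|A\|_{2\to q}$ for the norm of a matrix from $\ell^2$ to $\ell^q$.

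**Lemma 2.** *There is a constant $J$ such that, for every $D\ge1$, some Hermitian convolution operator $\Pi$ on $\mathbb Z^3$ has a kernel $\varpi$ supported in $|s|\le JD$ and satisfies*

$$
\|\Pi\|_{2\to2}\le C,\qquad \|\Pi\|_{2\to4}\le CD^{-1/2},\qquad \sup_{|K|=k}|1-\hat\varpi(K)|\le C_pD^{-p}\ \text{ for every }p.\tag{11}
$$

*Proof.* Let $\eta(r)=c_D^{-1}\sin(k|r|)/(k|r|)$ for $|r|\le D$, and zero otherwise. Here $c_D=4\pi k^{-2}\int_0^D\sin^2(kr)\,dr\ge cD$. The radial transform is

$$
\hat\eta(q)=\frac{4\pi}{c_Dkq}\int_0^D\sin(kr)\sin(qr)\,dr.
$$

It follows that $\hat\eta(k)=1$ and $|\hat\eta(q)|\le C$ for $q\ge k/2$. Also $\|\eta\|_2^2=1/c_D$ and $\|\eta\|_1\le CD$.

Cover the sphere $|K|=k$ by a fixed finite number of patches. For each patch choose a smooth function $0\le\chi_j\le1$ that equals one on it. We require $\chi_j$ to be supported in a ball of radius less than $\pi$ and in the shell $k/2\le|K|\le2k$.

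Let $\Pi_j$ be the lattice convolution whose multiplier is the periodization of $\chi_j\hat\eta$. The translates do not overlap. This multiplier is therefore real, bounded by $C$, and equal to one on patch $j$.

For $a\in\ell^2$, the sequence $\Pi_ja$ consists of the lattice values of the function $G$ with $\hat G=\chi_j\hat\eta\hat a$. This function is reproduced by convolution with a fixed Schwartz function, so Hölder's inequality gives $\sum_s|G(s)|^4\le C\int|G|^4$. Apply Eq. (10) on each sphere of radius $q$, and then Cauchy–Schwarz in $q$:

$$
\|G\|_4\le C\int_{k/2}^{2k}|\hat\eta(q)|\,\|(\chi_j\hat a)(q\,\cdot)\|_{L^2(S^2)}\,dq\le C\|\eta\|_2\|a\|_2.
$$

Thus $\|\Pi_j\|_{2\to4}\le CD^{-1/2}$.

The kernel of $\Pi_j$ consists of the lattice values of $\eta$ convolved with a fixed Schwartz function. Its absolute sum over $|s|>2D$ is therefore at most $C_pD^{-p}$ for every $p$. Delete this tail and call the result $\Pi_j'$. The multiplier and both operator norms change by at most $C_pD^{-p}$.

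Finally set $\Pi=1-\prod_j(1-\Pi_j')$. At each point of the sphere one factor is $O(D^{-p})$ and the others are bounded. Expanding writes $\Pi$ as a fixed number of nonempty products of the $\Pi'_j$, which gives its range and both norm bounds. ∎

The next step inverts a random sampling operator by a truncated Neumann series, a device also used in compressed sensing [18].

**Lemma 3.** *Under the assumptions of Result 2, there is a fixed set $\Lambda_0\subset\Lambda$ with $|\Lambda_0|\ge cV$ such that, for every configuration,*

$$
\psi_i=\sum_{s:\,n_s=1}A_{is}\psi_s+e_i\quad(i\in\Lambda_0),\qquad\|A\|_{2\to4}^2\le\frac{C}{\nu L}.\tag{12}
$$

*The matrix $A$ and the remainders depend on $n$, and $\mathbb E\|e_i\|^2\le C/L^2$.*

*Proof.* The box contains $\lfloor M/L\rfloor^2$ disjoint cubes of side $L$. In each cube $Q$, let $Q_0$ consist of the sites farther than $L/4$ from $\mathbb Z^3\setminus Q$. Let $\Lambda_0$ be the union of the $Q_0$. The $2\to4$ norm of a block-diagonal matrix is the largest norm of its blocks, so it suffices to treat one cube.

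Take $m=\lceil12/\alpha\rceil$ and apply Lemma 2 with $D=L/(8mJ)$. Let $n^Q$ be the diagonal matrix of occupations in $Q$, and put

$$
\zeta=n^Q/\nu-1_Q,\qquad\Theta=\Pi\zeta\Pi=\sum_{s\in Q}\zeta_s\varpi_s\varpi_s^\dagger,
$$

where $\varpi_s$ is column $s$ of $\Pi$. Note that $\|\varpi_s\|^2=\|\Pi\|_{2\to\infty}^2\le C/L$.

The summands of $\Theta$ are independent, Hermitian and of zero mean, and they act in dimension $d\le8L^3$. Each has norm at most $b$, and the sum of their expected squares has norm at most $b$, where $b=C/(\nu L)$. The second bound uses $\mathbb E\zeta_s^2\le1/\nu$ and $\sum_{s\in Q}\varpi_s\varpi_s^\dagger\le\Pi^2$. For such a sum the matrix Bernstein inequality [19] states that

$$
\Pr(\|\Theta\|\ge\gamma)\le2d\exp\Big[-\frac{\gamma^2}{2b(1+\gamma/3)}\Big].
$$

With $\gamma=L^{-\alpha/4}$ the right side is at most $16L^3\exp(-cL^{\alpha/2})$, which is below $L^{-2}$ for large $L$. On this exceptional event set $A=0$ and $e_i=\psi_i$.

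Otherwise, let $A$ consist of the rows in $Q_0$ of

$$
\Pi\sum_{j=0}^{m-1}(-\Theta)^j\,\Pi n^Q/\nu .
$$

Only columns at occupied sites are nonzero. We have

$$
\|\Pi n^Q/\nu\|_{2\to2}^2=\nu^{-1}\|\Theta+\Pi1_Q\Pi\|\le C/\nu.
$$

Applying the $2\to4$ bound to the leftmost $\Pi$ gives the norm estimate in Eq. (12).

For the remainder, regard $\psi=(\psi_s)$ as a vector-valued function on $\mathbb Z^3$. Write $\approx$ for sitewise equality up to a vector of norm $O(L^{-p})$ for every $p$. Equations (2) and (11) give $\Pi\psi\approx\psi$. The absolute row sums of $\Pi$ and $\zeta$ are bounded by powers of $L$, so these operators preserve $\approx$. At sites farther than $JD$ from the complement of $Q$ we therefore have

$$
(1+\Theta)\psi\approx\psi+\Pi\zeta\psi\approx\Pi n^Q\psi/\nu .
$$

Apply $\Pi\sum_{j<m}(-\Theta)^j$, whose range is at most $(2m-1)JD$. Since $2mJD=L/4$, we obtain for $i\in Q_0$

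$$
e_i=\psi_i-(A\psi)_i\approx\big(\Pi(-\Theta)^m\psi\big)_i .
$$

A row of $\Pi\Theta^m$ has at most $8L^3$ nonzero entries and $\ell^2$ norm at most $C\gamma^m\le CL^{-3}$. Hence $\|e_i\|\le CL^{-3/2}$. The exceptional event adds at most $L^{-2}$ to $\mathbb E\|e_i\|^2$. ∎

We also need to know how much information a successful measurement must contain. For a vacant site $i$, let $n+i$ denote $n$ with that site filled. Let $S_i(n)$ be the relative entropy of the measurement record under $n$ with respect to the record under $n+i$.

**Lemma 4.** *Under the assumptions of Result 2, any measurement with failure probability at most $\epsilon$ satisfies*

$$
\bar S:=\frac{1}{(1-\nu)|\Lambda_0|}\,\mathbb E\sum_{i\in\Lambda_0:\,n_i=0}S_i(n)\ \ge\ \frac18\ln\frac V\epsilon.\tag{13}
$$

*Proof.* We use a standard change of measure. Choose $i$ uniformly in $\Lambda_0$ and draw $n$ conditioned on $n_i=0$. Generate the record from $n$ in experiment 0 and from $n+i$ in experiment 1. The relative entropy between these experiments is $\bar S$. Let $p_0$ and $p_1$ be the respective probabilities that the decoder outputs $n$.

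Let $U$ be the number of vacancies in $\Lambda_0$ divided by its mean, under the unconditioned filling. Its variance is at most $1/(\alpha|\Lambda_0|)$. For large $L$,

$$
1-p_0=\mathbb E[U\,1_{\rm fail}]\le\epsilon+\mathbb E|U-1|\le3/4.
$$

In experiment 1, the output $n$ means that exactly the atom at $i$ was missed. For different $i$ these are disjoint failure events, so $p_1\le\epsilon/(\nu|\Lambda_0|)$. Monotonicity of relative entropy gives

$$
\bar S\ge p_0\ln\frac1{p_1}-\ln2\ge\frac14\ln\frac{\nu|\Lambda_0|}{\epsilon}-\ln2.
$$

Since $\nu|\Lambda_0|\ge cV/L\ge cV^{2/3}$, Eq. (13) follows for large $L$. ∎

### B. Photon-by-photon detection

*Proof of Result 2.* Refining a measurement loses no information, so we may take its elements to be $|y\rangle\langle y|$, with $\sum_y|y\rangle\langle y|\le1$. For continuous outcomes the sums become integrals.

Parametrize the exposure by $t\in[0,N]$. Outcome $y$ occurs at the rate $\mu_y=\sum_sn_sp_{ys}$, where $p_{ys}=|\langle y|\psi_s\rangle|^2$. The likelihood formula for counting processes [20] gives

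$$
S_i(n)=\mathbb E_n\int_0^Ndt\sum_y\Big[p_{yi}-\mu_y\ln\Big(1+\frac{p_{yi}}{\mu_y}\Big)\Big].\tag{14}
$$

Here $\mathbb E_n$ averages over the record, on which the vectors $y$ may depend. The bracket is nonnegative and at most $\min\{p_{yi},\,p_{yi}^2/(2\mu_y)\}$.

By Lemma 3, $\langle y|\psi_i\rangle=a_{yi}+\langle y|e_i\rangle$ with

$$
\sum_{i\in\Lambda_0}|a_{yi}|^4\le\|A\|_{2\to4}^4\,\mu_y^2 .
$$

Since $p_{yi}\le4\max\{|a_{yi}|^2,|\langle y|e_i\rangle|^2\}$, the bracket is at most

$$
8|a_{yi}|^4/\mu_y+4|\langle y|e_i\rangle|^2.
$$

If $\mu_y=0$, then $a_{yi}=0$ and the first term is omitted. Now sum over $i$ and $y$, using $\sum_y\mu_y\le\sum_sn_s$. The resulting bound does not depend on the vectors $y$, so it holds under any feedback:

$$
\sum_{i\in\Lambda_0:\,n_i=0}S_i(n)\le N\Big[\frac{C}{(\nu L)^2}\sum_sn_s+4\sum_{i\in\Lambda_0}\|e_i\|^2\Big].
$$

Averaging over $n$ gives $\bar S\le CN/(\nu L^2)$. Comparison with Eq. (13) proves the result. ∎

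The proof bounds the information summed over all sites, in the spirit of the Gill–Massar trade-off for separate measurements [21]. Here the trade-off comes from Eq. (10): a mode that remains sensitive over more planes must have less contrast in each.

Methods that use only one image face a stronger restriction. Suppose the record consists of $qM^2$ pixel counts, with $q$ fixed, and take $\nu=1/2$. A count of mean $u$ has entropy at most $1+\ln(1+u)$. Concavity and Fano's inequality then give

$$
(1-\epsilon)V\ln2-\ln2\le qM^2\,[1+\ln(1+NL/q)].
$$

Thus $N$ must grow exponentially with $L$. This applies to any PSF, including a helical one, recorded with a fixed number of pixels per lattice column.

### C. Joint measurements

*Proof of Result 3, lower bound.* Let $T=T_n$ and $T'=T+|\psi_i\rangle\langle\psi_i|$. Monotonicity and the relative entropy of Poisson states [12] give

$$
S_i(n)\le N\big[1-\operatorname{tr}T(\ln T'-\ln T)\big].
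$$

Put $r(u)=\langle\psi_i|(T+u)^{-1}|\psi_i\rangle$. The integral representation of the logarithm and the rank-one resolvent identity give

$$
\operatorname{tr}T(\ln T'-\ln T)=\int_0^\infty\frac{r+ur'}{1+r}\,du .
$$

The function $u\ln(1+r)$ tends to zero as $u\to0$ and to one as $u\to\infty$. Integration by parts therefore yields

$$
S_i(n)\le N\int_0^\infty\Phi(r(u))\,du,\qquad\Phi(r)=\ln(1+r)-\frac r{1+r}.\tag{15}
$$

The function $\Phi$ is increasing, satisfies $\Phi(r)\le r^2/2$, and obeys $\int_0^\infty\Phi(z/u)\,du=z$.

Let $a^2=\sum_s|A_{is}|^2\le\|A\|_{2\to4}^2$. For any vector $v$, Eq. (12) and Cauchy–Schwarz give

$$
|\langle v|\psi_i\rangle|^2\le\big(a^2+\|e_i\|^2/u\big)\langle v|(T+u)|v\rangle .
$$

Taking $v=(T+u)^{-1}\psi_i$ shows that $r\le a^2+\|e_i\|^2/u$. We also have $r\le1/u$. Consequently

$$
\Phi(r)\le\tfrac12\min\{1/u,\,2a^2\}^2+\Phi(2\|e_i\|^2/u).
$$

Integration gives $S_i(n)\le2N(a^2+\|e_i\|^2)$. Hence $\bar S\le CN/(\nu L)$, and Lemma 4 completes the proof. ∎

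*Proof of Result 3, upper bound.* The same photons can serve for every focal position if we ask only questions whose answers are almost certain. This use of gentle measurements is also central to shadow tomography [22].

Let $E_x$ be the one-photon operator for detection in pixel $x$ at the corresponding focal position. It satisfies $0\le E_x\le1$ and $\langle\psi_s|E_x|\psi_s\rangle=H(x-s)$. Define

$$
B_i=\sum_{|x-i|\le R}w(x-i)E_x,\qquad \mathcal Z_i=\frac1N\sum_{\text{photons }j}B_i^{(j)}.
$$

Then $\|B_i\|\le W$. Cauchy–Schwarz and $E_x^2\le E_x$ give

$$
B_i^2\le W\sum_{|x-i|\le R}|w(x-i)|E_x,
$$

so $\operatorname{tr}T_nB_i^2\le W^2\beta$. In the state (3), the observable $\mathcal Z_i$ has a compound Poisson distribution with the same mean as $Z_i$. Its variance is at most $W^2\beta/N$ and its jumps are at most $W/N$ in size. Equations (8) and (9) therefore hold for $\mathcal Z_i$, with $\tau$ replaced by the full photon number $N$.

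Run the decoder (7), performing at each step only the two-outcome projective measurement that compares $\mathcal Z_i$ with its threshold. Along the sequence of correct answers, the thresholds and the projectors $P_i$ are fixed by $n$. Gao's quantum union bound [23] states that

$$
\operatorname{tr}(P_V\cdots P_1\rho_nP_1\cdots P_V)\ge1-4\sum_i\operatorname{tr}\rho_n(1-P_i).
$$

The failure probability is thus at most $8V\exp\{-N/[32(W^2\beta+W/12)]\}$. The two bounds on $\beta$ from Sec. III give the claim. ∎

Advantages of joint measurements have recently been found for telescope arrays [24,25]. In the present problem the advantage is a factor of order $L$, the thickness of the sample. This is consistent with Ref. [11], where the optimal interferometer is chosen for one parameter at a time.

## V. Conclusion and outlook

We have shown that focal-stack tomography extends from sparse samples to every configuration of a three-dimensional lattice, including the half-filled case left open in Ref. [8]. Its photon cost has the best scaling available to any photon-by-photon measurement. Joint measurements save exactly one power of the number of planes.

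These are analytical scaling results. We have not evaluated the constants, and those produced by Lemma 1 may be very large when the axial passband is narrow. In particular, we do not claim that the $2\times10^4$ photons per atom and 10% brightness fluctuations assumed in Ref. [8] allow a half-filled sample to be decoded. Finding a good filter for a given apparatus is a convex problem, since the bias and variance bounds are convex in $w$ and $f$.

The model omits hopping, loss, reabsorption and interference between atoms, which can all matter in a dense sample. The joint measurement also requires storing the light coherently, and should be read as a fundamental limit.

Within the model, doubling the number of planes quadruples the photon cost, apart from the logarithm and constant factors. Thick samples will therefore benefit from methods that act on the atoms, such as layer-selective excitation or lattice expansion [3,4,7]. Those methods lie outside the assumptions of Result 2.
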